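\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\S{{\mathcal S}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\bf Q}}
\def\invt{{\mathcal I}}
\def\pt{{\tilde p}}
\def\qt{{\tilde q}}
\def\Cox{\hfill \Box}
\newcommand{\norm}[1]{\lVert #1 \rVert_4}

\begin{document}

\title[Four permutations and record times]{Four random permutations
suffice: a short proof by record times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pemantle, Peres and Rivin proved that, with probability bounded away
from zero, four uniform random permutations of $N$ points have no
nontrivial invariant sets of a common size.  We give a short proof that
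treats all $N$ at once.  The cycle lengths are represented as gaps
between record times.  The theorem then follows from the strong law of
large numbers, the triangle inequality in $\ell^4$, and the inequality
$16<e^3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Factoring an integer polynomial modulo a prime not dividing its
discriminant or leading coefficient reveals the cycle type of an element
of its Galois group, but not the element.  One is thus led to ask what
a few cycle types can certify about a group.  Permutations are said to
{\bf invariably generate} a transitive group (or the symmetric group
$\S_N$) if they still generate one (or $\S_N$) when each is replaced by
an arbitrary conjugate.  Conjugation can move an invariant set onto any
set of the same size.  Invariable transitivity therefore fails exactly
when, for some $0<k<N$, each of the permutations has an invariant set of
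size $k$.

Musser~\cite{Musser} asked how many uniform random permutations are
needed.  Dixon~\cite{Dixon} obtained the bound $O(\sqrt{\log N})$,
{\L}uczak and Pyber~\cite{LP} a large absolute constant, and Pemantle,
Peres and Rivin~\cite{PPR} the constant four.  Eberhard, Ford and
Green~\cite{EFG} showed that three are not enough.  Extensions to the
Ewens distribution are studied in~\cite{BFJL} and~\cite{Burnette}.

The simplest earlier proof we know that four suffice is the one
in~\cite[Section~2]{EFG}.  It uses Cauchy's formula to bound the
probability of having exactly $\ell$ cycles of length at most $k$.
From this it derives an upper tail estimate and, by a convolution, an
estimate for fixing a $k$-set while having few short cycles.  These are
summed over dyadic ranges of $k$.  Small $k$ are then handled by passing
to the Poisson limit, applying a correlation inequality there, and
returning to $\S_N$.  The proof below needs no estimate for cycle counts,
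no large deviation bound, no dyadic decomposition, no Poisson
approximation and no correlation inequality.

\subsection{Main results}

Write $\P_N$ for the uniform measure on $\S_N$, and a superscript $4$
for the fourfold product of a measure.  For $\sigma\in\S_N$ put
$$\invt(\sigma):=\{\,|I| : I\subseteq [N],\ 0<|I|<N,\ \sigma(I)=I\,\}.$$
This is the set of integers in $[1,N-1]$ that are sums of lengths of
distinct cycles of $\sigma$.  We prove the main theorem of~\cite{PPR}.

\begin{thm}[Pemantle, Peres and Rivin]\label{th:main}
There exists $b_0>0$ such that, for every $N\ge1$,
$$\P_N^4\Big(\bigcap_{r=1}^4\invt(\sigma_r)=\emptyset\Big)\ge b_0 .$$
\end{thm}

The proof occupies Sections~\ref{sec:records}--\ref{sec:perms} and
quotes nothing beyond the strong law and Minkowski's inequality.
As shown in~\cite{EFG}, a theorem of {\L}uczak and Pyber upgrades
transitivity to generation of $\S_N$.  For completeness,
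Section~\ref{sec:full} gives a short version of that deduction.

\begin{cor}[{\cite[Theorem~1.1]{EFG}}]\label{cor:full}
Four independent uniform elements of $\S_N$ invariably generate $\S_N$
with probability bounded away from zero.
\end{cor}

\subsection{Discussion}

Here is the idea.  All but one of the cycle lengths of a random
permutation can be read off as the first few gaps in a single random
sequence $t_0<t_1<\cdots$, which does not depend on $N$ and grows
like $e^i$.  The remaining cycle does no harm, since either an invariant
set or its complement avoids it.  Now sort the sums of gaps by the last
gap they use, rather than by their size.  There are $2^i$ sums whose
last gap is $t_{i+1}-t_i$.  Given the earlier gaps, each of them takes
any particular value with probability at most $1/t_i\approx e^{-i}$.
In four independent copies there are $16^i$ quadruples of such sums,
and each agrees with probability at most about $e^{-3i}$.  Because
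$16<e^3$, the total is a convergent geometric series.  The triangle
inequality in $\ell^4$ accounts for quadruples with unequal indices,
and conditioning $t_1$ to be large makes the whole series small.

Several ingredients are borrowed.  The representation of cycles by gaps
is the Feller coupling~\cite{Feller,ABT}; see~\cite{NP} for its history.
It was brought to invariable generation in~\cite{BFJL}, and serves there
and in~\cite{Burnette} to compare cycle counts with Poisson variables.
The $t_i$ are the record times studied by R\'enyi~\cite{Renyi}, and the
recursion that defines them below is due to Williams~\cite{Williams}.
From~\cite{PPR} we take the idea of {\bf quenching}, that is, of
discarding samples with too many cycles before applying a union bound.
Using a large summand to smooth a sum, and forbidding short cycles at
constant cost, also appear in~\cite{PPR}.  What we have not found in
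earlier work is the direct summation over sets of gaps in $\ell^4$,
combined with complementation to remove the dependence on $N$.

\section{Estimates for the record model}\label{sec:records}

Under a measure $\P$, let $U_1,U_2,\ldots$ be independent and uniform
on $(0,1)$.  Let $\F_i$ be the $\sigma$-field generated by
$U_1,\ldots,U_i$, with $\F_0$ trivial.  Define a strictly increasing
sequence of integers by
$$t_0:=1,\qquad t_{i+1}:=\lceil t_i/U_{i+1}\rceil .$$
If $U$ is uniform on $(0,1)$ and $a$ is a positive integer, then
$\lceil a/U\rceil>a$, and for integers $x$,
\begin{equation}\label{eq:step}
\P(\lceil a/U\rceil>x)=\frac ax\quad(x\ge a),\qquad
\P(\lceil a/U\rceil=x)=\frac{a}{x(x-1)}\le\frac1a\quad(x>a).
\end{equation}

Let $K$ be a positive integer, to be chosen later, and let $\Q$ be $\P$
conditioned on $U_1<1/K$.  Fix $\lambda:=2.6$.  All that matters about
this number is that $16<\lambda^3<e^3$.

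\begin{lem}\label{lem:spread}
There are a constant $C$, not depending on $K$, and events
$G_i\in\F_i$, $i\ge0$, such that
\begin{enumerate}[(i)]
\item the event $G:=\bigcap_{i\ge0}G_i$ satisfies $\Q(G)\ge1/2$;
\item on $G_i$ we have $\Q(t_{i+1}=x\mid\F_i)\le C/(K\lambda^i)$ for
every integer $x$.
\end{enumerate}
\end{lem}

\noindent{\sc Proof:}
Under $\Q$, the variables $KU_1,U_2,U_3,\ldots$ are independent and
uniform on $(0,1)$.  Let $W_i$ be the product of the first $i$ of them,
with $W_0=1$, and set
$$G_i:=\{W_i\le C\lambda^{-i}\}.$$
Since $\int_0^1\log u\,du=-1$, the strong law gives $W_i^{1/i}\to1/e$
almost surely.  As $\lambda<e$, the variable $\sup_i\lambda^iW_i$ is
almost surely finite.  Its law under $\Q$ does not depend on $K$, so
one choice of $C$ gives~(i) for all $K$.

For~(ii) it is enough to show that $\Q(t_{i+1}=x\mid\F_i)\le W_i/K$.
When $i=0$, write $t_1=\lceil K/(KU_1)\rceil$ and apply~\eqref{eq:step}
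with $a=K$.  When $i\ge1$, apply~\eqref{eq:step} with $a=t_i$, noting
that $t_i\ge1/(U_1\cdots U_i)=K/W_i$.
$\Cox$

\section{Quenched probabilities for the record model}\label{sec:quenched}

For each finite nonempty set $A$ of positive integers, form the sum of
gaps
$$s_A:=\sum_{j\in A}(t_j-t_{j-1}).$$
Let $S$ be the set of all these sums, and define the quenched
probabilities
$$\pt_k:=\Q(G\cap\{k\in S\}),\qquad k\ge1 .$$
We write $\norm{f}:=(\sum_k|f(k)|^4)^{1/4}$.

\begin{lem}\label{lem:norm}
If $K$ is large enough, then $\norm{\pt}\le1/8$.
\end{lem}

\noindent{\sc Proof:}
Put $f_A(k):=\Q(G\cap\{s_A=k\})$, so that $\pt_k\le\sum_Af_A(k)$.
Suppose that $\max A=i+1$.  Then $s_A-t_{i+1}$ is $\F_i$-measurable.
Enlarging $G$ to $G_i$ and conditioning on $\F_i$, we find from
Lemma~\ref{lem:spread} that $f_A(k)\le C/(K\lambda^i)$ for all $k$.
Since also $\sum_kf_A(k)\le1$, it follows that
$$\sum_kf_A(k)^4\le\Big(\frac{C}{K\lambda^i}\Big)^3 .$$
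There are $2^i$ sets with maximum $i+1$, so the triangle inequality gives
\begin{equation}\label{eq:series}
\norm{\pt}\le\sum_A\norm{f_A}
\le\Big(\frac CK\Big)^{3/4}\sum_{i\ge0}\Big(\frac{16}{\lambda^3}\Big)^{i/4}.
\end{equation}
The series converges, and therefore the right side tends to zero as
$K\to\infty$.
$\Cox$

\section{Random permutations and the proof of
Theorem~\protect{\ref{th:main}}}\label{sec:perms}

Given $N\ge1$, let $m$ be the largest index with $t_m\le N$.  Consider
the following list of positive integers, whose sum is $N$:
\begin{equation}\label{eq:list}
t_1-t_0,\quad\ldots,\quad t_m-t_{m-1},\quad N+1-t_m .
\end{equation}
The next lemma is classical; we include the verification.

\begin{lem}[Feller coupling]\label{lem:feller}
Under $\P$, the multiset~\eqref{eq:list} has the law of the multiset of
cycle lengths of a uniform element of $\S_N$.
\end{lem}

\noindent{\sc Proof:}
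Fix integers $1=x_0<\cdots<x_h\le N$.  By~\eqref{eq:step}, the
probability that these are exactly the $t_i$ lying in $[N]$ is
$$\frac{x_h}{N}\prod_{i=1}^h\frac{x_{i-1}}{x_i(x_i-1)}
=\frac1N\prod_{i=1}^h\frac1{x_i-1}.$$
In a uniform permutation of $n$ points, the cycle through the least
point has length uniform on $[n]$, and given this cycle the other points
are permuted uniformly.  Starting from $N$ points, remove such cycles one
at a time.  The numbers of points left are successively
$x_h-1,\ldots,x_0-1$ with exactly the probability displayed.  In that
case the removed cycles have lengths
$N+1-x_h,\ x_h-x_{h-1},\ \ldots,\ x_1-x_0$.
$\Cox$

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:main}:
Fix $K$ as in Lemma~\ref{lem:norm}; it does not depend on $N$.  Let $J$
be the set of integers in $[1,N-1]$ that are sums of sublists
of~\eqref{eq:list}.  By Lemma~\ref{lem:feller}, the law of $J$ under $\P$
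is that of $\invt(\sigma)$ under $\P_N$.

If $k\in J$, then a sublist with sum $k$ and its complement are both
nonempty, and one of them omits the last entry.  Hence $k\in S$ or
$N-k\in S$.  The numbers $\qt_k:=\Q(G\cap\{k\in J\})$, $0<k<N$,
thus satisfy $\qt_k\le\pt_k+\pt_{N-k}$, and so
$$\norm{\qt}\le2\norm{\pt}\le1/4 .$$

Take four independent copies of the model, with sets $J^1,\ldots,J^4$.
Under $\Q^4$, the probability that $G$ holds in all four copies and $k$
lies in every $J^r$ is $\qt_k^4$.  A union bound over $k$ gives
\begin{equation}\label{eq:final}
\Q^4\Big(\bigcap_{r=1}^4J^r=\emptyset\Big)
\ge\Q(G)^4-\sum_k\qt_k^4\ge\frac1{16}-\frac1{256}=\frac{15}{256}.
\end{equation}
Finally, $\Q^4$ is $\P^4$ conditioned on an event of probability
$K^{-4}$.  The theorem follows, with $b_0=15/(256K^4)$.
$\Cox$

\begin{remark}
The Poisson result~\cite[Theorem~1.6]{PPR} is a consequence.  For fixed
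$L<N$, the set $\invt(\sigma)\cap[L]$ is determined by the numbers of
$j$-cycles for $j\le L$.  As $N\to\infty$, these converge in law to
independent Poisson variables with means $1/j$ (see~\cite{ABT}).
So four independent Poisson sumsets share no element of $[L]$ with
probability at least $b_0$.  Now let $L\to\infty$.
\end{remark}

\begin{remark}
A numerical constant comes from replacing the strong law by the ballot
theorem~\cite{Takacs}.  This says that if $T_i$ are the partial sums of
independent exponentials of mean one and $0<c<1$, then $T_i\ge ci$ for
all $i$ with probability $1-c$.  Applied to $T_i=-\log W_i$, it shows
that $C=1$ gives $\Q(G)=1-\log2.6>0.044$.  With $K=30000$, the
bound~\eqref{eq:series} gives $2\norm{\pt}<0.038$.  By the first
inequality in~\eqref{eq:final}, we may take
$b_0=(0.044^4-0.038^4)/K^4>10^{-24}$ for all $N$.
\end{remark}

\section{Generation of the full symmetric group}\label{sec:full}

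This section is not needed for Theorem~\ref{th:main}.  It uses the
following published result.

\begin{thm}[{\L}uczak and Pyber~\cite{LP}]\label{th:LP}
The proportion of elements of $\S_N$ that lie in a transitive subgroup
other than $\S_N$ or the alternating group $\A_N$ tends to zero as
$N\to\infty$.
\end{thm}

\noindent{\sc Proof of Corollary}~\ref{cor:full}:
Let $E$ be the event in Theorem~\ref{th:main}, and let $E'$ be the part
of $E$ on which $\sigma_1$ is odd.  Put $\ell:=\lceil2/b_0\rceil$ and
suppose that $N\ge\ell$.  The points $1,\ldots,\ell$ lie in a single
cycle of $\sigma_1$ with probability $1/\ell$, because erasing the other
points from the cycles leaves a uniform element of $\S_\ell$.  If they
do not, then for some $2\le j\le\ell$, multiplying $\sigma_1$ by the
transposition $(1\,j)$ merges two cycles.  This changes the sign of
$\sigma_1$ and cannot enlarge $\invt(\sigma_1)$.  Hence, apart from a set
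of probability at most $1/\ell$, the event $E$ is covered by $E'$ and
$\ell-1$ translates of $E'$.  Therefore
$$\P_N^4(E')\ge\frac{b_0-1/\ell}{\ell}\ge\frac{b_0}{2\ell}.$$
On $E'$, any conjugates of the four permutations generate a transitive
group other than $\A_N$.  This group is $\S_N$ unless $\sigma_1$ belongs
to the exceptional set of Theorem~\ref{th:LP}, which is closed under
conjugation.  This proves the corollary for large $N$.

For each of the finitely many remaining $N$ the probability is positive.
This is clear for $N\le2$.  For $N\ge3$, any $N$-cycle, $(N-1)$-cycle
and transposition generate a doubly transitive group containing a
transposition, and such a group is $\S_N$.
$\Cox$

\end{document}
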